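\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\vp}{\varphi}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert_1}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}

\title{A necessary and sufficient condition for the Yaglom limit\\ of critical non-local branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a critical branching Markov process with non-local branching whose mean semigroup converges pointwise, with no assumed rate or uniformity. When the variance constant $\Sigma$ is finite and positive, we show that Kolmogorov's survival estimate and Yaglom's exponential limit are each equivalent to one genealogical condition: for every set $B$ of positive stationary mass, the probability that some line of descent stays out of $B$ for $n$ consecutive time steps is $o(1/n)$. It follows that convergence of the mean semigroup at rate $o(1/t)$ is sufficient, and we show that $O(1/t)$ is not. Under the uniform convergence assumed by Harris, Horton, Kyprianou and Wang, nothing beyond $0<\Sigma<\infty$ is needed. We also prove a criterion of the same kind with no second moment assumption, and we apply the results to neutron transport.
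\end{abstract}

\section{Introduction and main results}

This article determines when a critical Markov branching process (MBP) $X=(X_t,t\ge0)$ with non-local branching obeys the two classical limit laws. Writing $\zeta$ for the extinction time, these are Kolmogorov's estimate,
\[
t\,\P_x(\zeta>t)\to c(x)\in(0,\infty),
\]
and Yaglom's limit,
\[
\mathrm{Law}\big(\ip{f,X_t}/t\ \big|\ \zeta>t\big)\ \text{ converges to an exponential law.}
\]

For Galton--Watson processes, finite and positive variance is all that is required \cite{KNS}. For MBPs on a general space, Harris, Horton, Kyprianou and Wang \cite{HHKW} proved both laws under four further hypotheses: uniform exponential convergence of the mean semigroup, almost sure extinction, bounded offspring numbers, and an irreducibility inequality for the branching operator. Horton, Kyprianou, Mart\'in-Ch\'avez, Powell and Rivero \cite{HKMPR} relaxed bounded offspring to uniformly bounded second moments and kept versions of the other three. We replace these hypotheses by conditions that are necessary as well as sufficient.

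\medskip

The model is that of \cite{HHKW}. Particles move independently in a Lusin space $E$ according to a Markov process, possibly with killing. A particle at $x$ branches at rate $\gamma(x)$. It is then replaced by $N$ particles at $x_1,\dots,x_N$, drawn from a law with expectation operator $\mathcal E_x$. The population at time $t$ is $X_t=\sum_{i=1}^{N_t}\delta_{x_i(t)}$, and $\{\zeta>t\}$ is the event $\{N_t>0\}$. We write $\P_x$ for the law of $X$ started from one particle at $x$, use $\ip{\cdot,\cdot}$ for the pairing of a function and a measure, and set $\psi_t[f](x)=\E_x[\ip{f,X_t}]$. All sets and functions are measurable. There are two standing assumptions.

\begin{itemize}
\item[\bf(G1)] The functions $\gamma$ and $x\mapsto\mathcal E_x[N]$ are bounded.
\item[\bf(A)] There are a function $\vp:E\to(0,\infty)$ and a measure $\tp$ with $\ip{\tp,\vp}=1$, $\psi_t[\vp]=\vp$ and $\tp\psi_t=\tp$ for all $t$, such that
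\begin{equation}\label{PF}
\lim_{t\to\infty}\psi_t[f](x)=\ip{\tp,f}\vp(x)\qquad\text{for each $x\in E$ and each $0\le f\le\vp$.}
\end{equation}
\end{itemize}
Note that $\vp$ may be unbounded and $\tp$ may be infinite. The variance constant is
\[
\Sigma=\ip{\tp,\gamma\V[\vp]}\in[0,\infty],\qquad\text{where}\quad\V[g](x)=\mathcal E_x\Big[\sum_{i\ne j}g(x_i)g(x_j)\Big].
\]
The first result needs no other hypothesis.

\begin{theorem}[Unconditioned limit]\label{T1}
Assume (G1) and (A). For every $x\in E$ and every $f\ge0$ bounded by a multiple of $\vp$,
\[
\lim_{t\to\infty}t\,\E_x\big[1-e^{-\ip{f,X_t}/t}\big]=\frac{\vp(x)\ip{\tp,f}}{1+\Sigma\ip{\tp,f}/2},
\]
where the right-hand side is $0$ if $\Sigma=\infty$.
\end{theorem}

Theorem \ref{T1} only sees populations of size of order $t$. The process might also survive through a few lineages that linger in a rarely visited part of $E$. To measure this, for $B\subseteq E$ let
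\[
H_B=\sup\{n:\text{some particle has ancestors outside $B$ at $n$ consecutive integer times}\},
\]
where a particle counts as its own ancestor. Thus $H_B$ is the longest absence from $B$ anywhere in the genealogical tree. Our main result says that such lineages are the only obstruction.

\begin{theorem}[Kolmogorov and Yaglom limits]\label{T2}
Assume (G1), (A) and $0<\Sigma<\infty$, and fix $x\in E$. The following are equivalent.
\begin{enumerate}
\item[(i)] $t\,\P_x(\zeta>t)\to2\vp(x)/\Sigma$.
\item[(ii)] Under $\P_x(\cdot\mid\zeta>t)$, the variable $\ip{\vp,X_t}/t$ converges weakly to the exponential law with mean $\Sigma/2$.
\item[(iii)] $n\,\P_x(H_B>n)\to0$ for every $B$ with $\tp(B)>0$.
\end{enumerate}
When they hold, for every $f\ge0$ with $\ip{\tp,f}<\infty$ and every $\theta\ge0$,
\begin{equation}\label{Yag}
\lim_{t\to\infty}\E_x\big[e^{-\theta\ip{f,X_t}/t}\,\big|\,\zeta>t\big]=\frac1{1+\theta\Sigma\ip{\tp,f}/2}.
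\end{equation}
If $\Sigma=\infty$, then (i), with limit $0$, is still equivalent to (iii).
\end{theorem}

\begin{remark}[The hypotheses are necessary]
Suppose only that $\vp$ and $\tp$ are eigen-elements as in (A), and that (i) and \eqref{Yag} hold for all $x$ and all $0\le f\le\vp$, with some constant $S\in(0,\infty)$ in place of $\Sigma$. Fatou's lemma gives $\liminf\psi_t[f](x)\ge\ip{\tp,f}\vp(x)$. Applying this also to $\vp-f$ gives \eqref{PF}, and Theorem \ref{T1} then forces $\Sigma=S$. So the two laws hold from every starting point \emph{if and only if} \eqref{PF} holds, $0<\Sigma<\infty$, and (iii) holds for every $x$.
\end{remark}

Condition (iii) can be checked from first moments. When $\tp$ is finite, put
\[
\Gamma_t(x)=\sup_{0\le f\le1}\big|\psi_t[f](x)-\ip{\tp,f}\vp(x)\big|.
\]

\begin{theorem}[The optimal rate]\label{T3}
Assume (G1), (A), $0<\Sigma<\infty$ and $\tp(E)<\infty$. If
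\begin{equation}\label{rate}
\Gamma_t(x)+\ip{\tp,\Gamma_t}=o(1/t),
\end{equation}
then (i)--(iii) and \eqref{Yag} hold at $x$. This is false if $o(1/t)$ is replaced by $O(1/t)$, even for local binary branching with $\vp\equiv1$.
\end{theorem}

For instance, any Lyapunov-type bound $\Gamma_t\le e^{-\ep t}W$ with $W$ finite and $\tp$-integrable gives \eqref{rate}. The following stronger condition is implied by assumption (G2) of \cite{HHKW} and by (H2) of \cite{HKMPR}.

\begin{itemize}
\item[\bf(U)] Assumption (A) holds with $\vp$ bounded and $\tp$ finite, and $\Delta_t:=\sup_x\Gamma_t(x)/\vp(x)\to0$.
\end{itemize}

\begin{cor}\label{C}
Under (G1) and (U), if $0<\Sigma<\infty$ then (i) and \eqref{Yag} hold for every $x\in E$. If $\Sigma=\infty$, then $t\,\P_x(\zeta>t)\to0$ for every $x\in E$.
\end{cor}

The criterion extends to infinite variance, with the classical normalisation
\[
p(t)=\P_x(\zeta>t)/\vp(x).
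\]

\begin{theorem}[Arbitrary variance]\label{T4}
Assume (G1), (A) and $0<\Sigma\le\infty$, and fix $x\in E$. The following are equivalent.
\begin{enumerate}
\item[(a)] Under $\P_x(\cdot\mid\zeta>t)$, the variable $p(t)\ip{\vp,X_t}$ converges weakly to a law on $(0,\infty)$.
\item[(b)] $p$ is regularly varying, and $\P_x(H_B>n)=o(p(n))$ for every $B$ with $\tp(B)>0$.
\end{enumerate}
When they hold, the index of $p$ is $-1/\alpha$ for some $\alpha\in(0,1]$, and for every $f\ge0$ with $\ip{\tp,f}<\infty$,
\begin{equation}\label{Zol}
\lim_{t\to\infty}\E_x\big[1-e^{-p(t)\ip{f,X_t}}\,\big|\,\zeta>t\big]=\frac{\ip{\tp,f}}{(1+\ip{\tp,f}^\alpha)^{1/\alpha}}.
\end{equation}
\end{theorem}

For $0\le h\le1$ let $\mathcal A[h](x)=\gamma(x)\mathcal E_x\big[\prod_i(1-h(x_i))-1+\sum_ih(x_i)\big]$. When $\vp$ is bounded and $\theta$ is small, let $\Psi(\theta)=\ip{\tp,\mathcal A[\theta\vp]}$.

\begin{theorem}\label{T5}
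Assume (G1), (U) and $0<\Sigma\le\infty$. Then (a) holds if and only if $p$ is regularly varying. Suppose in addition that
\begin{equation}\label{UI}
\omega(\theta):=\sup_{y\in E}\frac{\mathcal A[\theta\vp](y)}{\theta\vp(y)}\to0\qquad\text{as }\theta\to0.
\end{equation}
Then (a) holds if and only if $\Psi$ is regularly varying at $0$ with index $1+\alpha$ for some $\alpha\in(0,1]$. In that case \eqref{Zol} holds with this $\alpha$, and $\alpha t\Psi(p(t))\sim p(t)$.
\end{theorem}

We do not give a criterion for the regular variation of $p$ in terms of the offspring law outside the setting of (U) and \eqref{UI}. We now compare these results with earlier work.

\medskip
\noindent{\bf Finite variance.} Corollary \ref{C} contains Theorems 1.2 and 1.3 of \cite{HHKW} and their extension to unbounded offspring in \cite{HKMPR}. (The latter paper also treats superprocesses and immigration, which we do not.) The extinction and irreducibility hypotheses of those papers, which are also assumed in \cite{HP}, are redundant. The irreducibility hypothesis requires $\ip{\tp,\gamma\V[g]}\ge C\ip{\tp,g}^2$ for all bounded $g\ge0$. It therefore excludes, for example, local branching at a rate that vanishes on a set of positive $\tp$-measure. The older theory of Hering \cite{Hering,AH} has minimal moment conditions, but it needs the ratio $\psi_t[f](x)/(\ip{\tp,f}\vp(x))$ to tend to $1$ uniformly in $x$ and $f$, which is stronger than (U). Separating an unconditioned limit from the survival estimate, as in Theorem \ref{T1}, is the point of view of Foutel-Rodier \cite{FR}, who assumes moments of all orders.

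\medskip
\noindent{\bf Long lifetimes.} The phenomenon behind (iii) is well known for age-dependent processes, where the relevant condition is that the lifetime has tail $o(t^{-2})$. See Goldstein \cite{Gold}, Vatutin \cite{Vat79} and Sagitov \cite{Sag}. For countably many types, de Raph\'elis \cite{dR} obtains scaling limits of the tree under similar tail conditions on the returns to a fixed type. These arguments rest on a renewal structure, which is not available on a general space.

\medskip
\noindent{\bf Infinite variance.} The law in \eqref{Zol} is due to Zolotarev \cite{Zol} and Slack \cite{Slack1}. Its converse is due to Slack \cite{Slack2} for one type and to Vatutin \cite{Vat77} for finitely many types. See \cite{TVD} for countably many types. On general spaces, Hering and Hoppe \cite{HH} and Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez \cite{CKM} work under the uniform ratio condition above. In \cite{CKM} it is also assumed that extinction is certain, that $\Psi$ is regularly varying, and that $\vp^{-1}\gamma\,\mathcal E_\cdot[(N-1)^\delta\sum_i\vp(x_i)]$ is bounded for some $\delta\in(0,1)$. The last condition gives $\omega(\theta)=O(\theta^\delta)$. Thus Theorem \ref{T5} recovers their results for particle systems under weaker hypotheses, together with a converse.

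\medskip
Section \ref{S2} collects facts about the non-linear semigroup, and Section \ref{S3} outlines the proof. Section \ref{S4} draws the consequences of (A). Sections \ref{S5}--\ref{S7} prove Theorems \ref{T1}, \ref{T2} and \ref{T4}. Section \ref{S8} proves the remaining results, and Section \ref{S9} treats neutron transport.

\section{Evolution equations}\label{S2}

From now on (G1) and (A) are in force and $x$ is fixed. Write $\nm g=\ip{\tp,|g|}$, and let $\pi$ be the probability measure $\vp\tp$. Since $\vp>0$, the measures $\pi$ and $\tp$ have the same null sets. For $h\ge0$ define
\[
U_t[h](y)=\E_y\Big[1-\prod_{i=1}^{N_t}\big(1-\min\{h(x_i(t)),1\}\big)\Big],\qquad u_t(y)=U_t[1](y)=\P_y(\zeta>t).
\]
If the particles at time $t$ are marked independently with probability $h\wedge1$, then $U_t[h]$ is the probability that there is a mark. The branching property and union bounds give
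\begin{equation}\label{basic}
U_{t+s}=U_tU_s,\qquad U_t[h]\le\psi_t[h],\qquad U_t[h]\le U_t[h+k]\le U_t[h]+U_t[k]
\end{equation}
for $h,k\ge0$. Hence $(U_t[h]-U_t[k])^+\le\psi_t[(h-k)^+]$, and the invariance of $\tp$ gives the contraction property
\begin{equation}\label{contr}
\nm{(U_t[h]-U_t[k])^+}\le\nm{(h-k)^+},\qquad\nm{U_t[h]-U_t[k]}\le\nm{h-k}.
\end{equation}
Put
\[
b_t(\theta)=\ip{\tp,U_t[\theta\vp]},\qquad R_r(\theta)=\theta\vp-U_r[\theta\vp]\ge0.
\]
The function $b_t(\theta)$ is non-decreasing and $1$-Lipschitz in $\theta$. It is non-increasing in $t$, as $U_s[\theta\vp]\le\theta\vp$. Applying \eqref{basic} to $h$ and $\theta\vp-h$ gives
\begin{equation}\label{lin}
0\le\psi_r[h]-U_r[h]\le R_r(\theta)\qquad\text{for }0\le h\le\theta\vp.
\end{equation}
For fixed $r$, dominated convergence shows that $R_r(\theta)/\theta\to0$ as $\theta\to0$, both pointwise and in $L^1(\tp)$.

We use the many-to-two formula in the form
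\begin{equation}\label{m2}
\E_y\Big[\sum_{i\ne j}f(x_i(r))f(x_j(r))\Big]=\int_0^r\psi_s\big[\gamma\V[\psi_{r-s}[f]]\big](y)\dd s\in[0,\infty],\qquad f\ge0.
\end{equation}
For bounded $f$ and bounded offspring this is \cite[Lemma 2.2]{HHKW}. The general case follows by monotone convergence, on replacing $f$ by $f\wedge K$ and deleting all litters with $N>K$.

Next we kill particles that are in $B$ at integer times. Let
\[
U^B[h]=U_1[\mathbf 1_{B^c}h],\qquad\psi^B[h]=\psi_1[\mathbf 1_{B^c}h],\qquad v^B_m=(U^B)^m[1],\qquad q_B(j,m)=U_j[v_m^B](x).
\]
For integers $j,m\ge0$, the number $q_B(j,m)$ is the $\P_x$-probability that some particle alive at time $j+m$ has ancestors outside $B$ at all the times $j+1,\dots,j+m$. In particular, $q_B(j,m)\le\P_x(H_B\ge m)$.

\begin{lemma}\label{key}
If $u_t\le\theta\vp$ on $B$, then for all integers $j,m\ge0$,
\[
u_{t+m+j}(x)\le q_B(j,m)+U_j[\theta\vp](x).
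\]
\end{lemma}

\begin{proof}
We show by induction that $u_{t+m}\le v_m^B+\theta\vp$. This is clear for $m=0$. If it holds for $m$, then $u_{t+m}\le\mathbf 1_{B^c}v^B_m+\theta\vp$, because $u_{t+m}\le u_t\le\theta\vp$ on $B$. Applying $U_1$ and \eqref{basic} gives the case $m+1$. Finally, apply $U_j$.
\end{proof}

We shall use Lemma \ref{key} with sets $B$ that depend on $t$. The next observation makes this possible.

\begin{lemma}\label{diag}
Let $F_t(B)\ge0$ be non-increasing in the set $B$, and suppose that $F_t(B)\to0$ as $t\to\infty$ whenever $\pi(B)>0$. If $\pi(B_t)\to1$, then $F_t(B_t)\to0$.
\end{lemma}

\begin{proof}
Any sequence of times tending to infinity has a subsequence $(t_k)$ with $\sum_k\pi(B_{t_k}^c)<1$. Then $B=\bigcap_kB_{t_k}$ has $\pi(B)>0$, and $F_{t_k}(B_{t_k})\le F_{t_k}(B)\to0$.
\end{proof}

\section{Three steps to the Yaglom limit}\label{S3}

Section \ref{S4} shows that $U_t$ acts on small functions essentially through the scalar function $b_t$. The proof then has three steps.

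\medskip
\noindent{\bf Step 1.} We show that $b_t(\theta)$ follows the solution of $b'=-\Sigma b^2/2$ up to $o(\theta)$, uniformly in time. We compare the two over a block of fixed length and add up the errors using \eqref{contr}. This is the familiar consistency and stability argument from numerical analysis. It gives Theorem \ref{T1}.

\medskip
\noindent{\bf Step 2.} We prove that (iii) implies (i). Outside a set of small $\pi$-measure, $u_t$ is at most $2p(t)\vp$. Condition (iii) lets us discard that set in Lemma \ref{key}, and Step 1 then controls $p$ at later times. As in \cite{HHKW}, a coarse bound of order $1/t$ comes first.

\medskip
\noindent{\bf Step 3.} We show that (a) and (b) each imply $p(s+t)\approx b_s(p(t))$. This identity yields regular variation and the limit law by the classical device of writing $\lambda p(t)$ as a value of $p$ \cite{Slack1,Slack2}. It also shows that the part of $u_t$ above $p(t)\vp$ is negligible, which gives the necessity of the condition on $H_B$.

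\section{Ergodic properties of the spine}\label{S4}

The spine is the Markov process $Y$ with semigroup $Q_t[f]=\psi_t[\vp f]/\vp$ and invariant law $\pi$. Set
\[
d_t(y)=\sup_{0\le f\le\vp}\big|\psi_t[f](y)-\ip{\tp,f}\vp(y)\big|\le\vp(y),\qquad\kappa_m(B)=\ip{\tp,(\psi^B)^m[\vp]}.
\]

\begin{lemma}\label{harris}
We have $d_t\to0$ pointwise and in $L^1(\tp)$. If $\pi(B)>0$, then $\kappa_m(B)\to0$.
\end{lemma}

\begin{proof}
By \eqref{PF}, $Q_n[f]\to\ip{\pi,f}$ pointwise for every bounded $f$. So the chain $(Y_n)$ is $\pi$-irreducible and aperiodic. Let $\pi(B)>0$, and let $g(y)$ be the probability that the chain started at $y$ visits $B$ infinitely often. Then $g=Q_n[g]\to\ip{\pi,g}$, so $g$ is constant, and $g\ge\lim Q_n[\mathbf 1_B]=\pi(B)>0$. L\'evy's zero--one law gives $g\equiv1$. Hence the chain is positive Harris recurrent. Since $\kappa_m(B)$ is the stationary probability that $Y_1,\dots,Y_m\notin B$, it tends to $0$.

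An aperiodic positive Harris chain converges in total variation from every starting point \cite[Theorem 13.3.3]{MT}. The total variation distance between $Q_t(y,\cdot)$ and $\pi$ is $d_t(y)/\vp(y)$, and it is non-increasing in $t$. So $d_t\to0$ pointwise, and in $L^1(\tp)$ by dominated convergence.
\end{proof}

Put $\eta=\eta_r(\theta)=\theta d_r+R_r(\theta)$. By \eqref{lin},
\begin{equation}\label{eta}
\big|U_r[g]-\ip{\tp,g}\vp\big|\le\eta\qquad\text{for }0\le g\le\theta\vp.
\end{equation}
Moreover, $\eta(x)/\theta$ and $\nm\eta/\theta$ tend to $0$ if we let first $\theta\to0$ and then $r\to\infty$.

\begin{lemma}\label{forget}
As $\theta\to0$ and $s\to\infty$ in any manner, uniformly over $0\le h\le\theta\vp$,
\[
U_s[h](x)=\vp(x)\,b_s(\ip{\tp,h})+o(\theta),\qquad\nm{U_s[h]-b_s(\ip{\tp,h})\vp}=o(\theta).
\]
\end{lemma}

\begin{proof}
Let $c=\ip{\tp,h}\le\theta$ and $s\ge2r$. By \eqref{eta}, $\nm{U_r[h]-U_r[c\vp]}\le2\nm\eta$. So by \eqref{contr}, the function $g=U_{s-r}[h]\le\theta\vp$ satisfies $|\ip{\tp,g}-b_{s-r}(c)|\le2\nm\eta$. By \eqref{lin}, $0\le b_{s-r}(c)-b_s(c)\le\nm\eta$. Applying \eqref{eta} to $g$ now gives $|U_s[h]-b_s(c)\vp|\le\eta+3\nm\eta\vp$, which proves both claims.
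\end{proof}

The next lemma uses the monotonicity of $u_t$ in $t$ to show that $u_t/\vp$ is almost constant on most of $E$. Note that $p(t)>0$, since $\psi_t[\vp](x)>0$.

\begin{lemma}\label{flat}
Suppose that $p(t)\to0$. Let $g_t=u_t\wedge2p(t)\vp$ and $c(t)=\ip{\tp,g_t}$. Then
\[
c(t)\le(1+o(1))p(t),\qquad\nm{g_t-c(t)\vp}=o(p(t)).
\]
For each $\ep\in(0,1/2]$, the sets $B_t(\ep)=\{u_t\le(c(t)+\ep p(t))\vp\}$ satisfy $\pi(B_t(\ep))\to1$.
\end{lemma}

\begin{proof}
Let $\theta=2p(t)$. We have $U_r[g_t]\le u_{t+r}\le u_t$ and $U_r[g_t]\le\theta\vp$. Therefore, by \eqref{eta},
\[
g_t\ge U_r[g_t]\ge c(t)\vp-\eta.
\]
Evaluating at $x$, where $g_t(x)=p(t)\vp(x)$, gives the first claim. As $g_t-c(t)\vp$ has integral zero, its norm is at most $2\nm\eta$, which gives the second. For large $t$ we have $c(t)+\ep p(t)<2p(t)$, and then $g_t-c(t)\vp>\ep p(t)\vp$ outside $B_t(\ep)$. Markov's inequality finishes the proof.
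\end{proof}

\section{Step 1: Proof of Theorem \ref{T1}}\label{S5}

\begin{prop}\label{flow}
If $\Sigma<\infty$, then as $\theta\to0$, uniformly in $t\ge0$,
\[
b_t(\theta)=\frac{\theta}{1+\Sigma\theta t/2}+o(\theta).
\]
For any $\Sigma\in(0,\infty]$ and any finite $\sigma\in(0,\Sigma]$, we have $b_t(\theta)\le\theta/(1+\sigma\theta t/2)+o(\theta)$ uniformly in $t\ge0$.
\end{prop}

\begin{proof}
Let $h_\theta=\theta\vp\wedge1$, so that $U_r[h_\theta]=U_r[\theta\vp]\le h_\theta$ and $\nm{\theta\vp-h_\theta}=o(\theta)$. Fix $r$, and put
\[
D_\theta=h_\theta-U_r[h_\theta]\ge0,\qquad w_r=\int_0^r\psi_s[\gamma\V[\vp]]\dd s.
\]

\emph{Expansion over one block.} With $z_i=h_\theta(x_i(r))$, let $Z_\theta=\prod_i(1-z_i)-1+\sum_iz_i$. Then $\E_y[Z_\theta]=(\psi_r[h_\theta]-U_r[h_\theta])(y)$. The Bonferroni inequalities give $0\le Z_\theta\le\frac12\sum_{i\ne j}z_iz_j$. By the invariance of $\tp$ and \eqref{m2},
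\begin{equation}\label{Dup}
\ip{\tp,D_\theta}=\ip{\tp,\E_\cdot[Z_\theta]}\le\tfrac12\theta^2\ip{\tp,w_r}=\tfrac12\theta^2r\Sigma.
\end{equation}
If $\Sigma=0$, this shows that $b_r(\theta)=\ip{\tp,h_\theta}$ for all $r$, and we are done. So let $\Sigma>0$.

When $\theta\vp(y)\le1$ we have $h_\theta(y)\ge\psi_r[h_\theta](y)$, and hence $D_\theta(y)\ge\E_y[Z_\theta]$. Also $\theta^{-2}Z_\theta\to\frac12\sum_{i\ne j}\vp(x_i(r))\vp(x_j(r))$. Fatou's lemma and \eqref{m2} give
\begin{equation}\label{Dlow}
\liminf_{\theta\to0}\theta^{-2}D_\theta\ge w_r/2\qquad\text{pointwise.}
\end{equation}

Choose $g$ with $0\le g\le\gamma\V[\vp]$ and $\ip{\tp,g}=\sigma$, taking $g=\gamma\V[\vp]$ if $\sigma=\Sigma$. For every $K$,
\[
\nm{\psi_s[g]-\sigma\vp}\le K\nm{d_s}+2\nm{(g-K\vp)^+},
\]
so the left-hand side tends to $0$ as $s\to\infty$. Given $\ep>0$, we may therefore fix $r$ so that $w=\int_0^r\psi_s[g]\dd s$ satisfies $\nm{w-r\sigma\vp}\le\ep r$. As $w\le w_r$, \eqref{Dlow} and dominated convergence give $\nm{(w/2-\theta^{-2}D_\theta)^+}\to0$. If $\sigma=\Sigma$, then \eqref{Dup} improves this to $\nm{w/2-\theta^{-2}D_\theta}\to0$.

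Let $\theta'=\theta/(1+\sigma\theta r/2)$, so that $\theta-\theta'=\sigma r\theta\theta'/2$. By dominated convergence, $\theta^{-2}(h_\theta-h_{\theta'})\to\sigma r\vp/2$ in $L^1(\tp)$. Since $U_r[h_\theta]-h_{\theta'}=(h_\theta-h_{\theta'})-D_\theta$, for all small $\theta$ we obtain
\begin{equation}\label{one}
\nm{(U_r[h_\theta]-h_{\theta'})^+}\le\ep r\theta\theta'=\frac{2\ep}\sigma(\theta-\theta').
\end{equation}
If $\sigma=\Sigma$, the same bound holds without the positive part.

\emph{Summing over blocks.} Let $\theta_k=\theta/(1+\sigma\theta kr/2)$, so that $\theta_{k+1}=\theta_k'$. By \eqref{contr}, \eqref{one} and induction on $k$,
\[
\nm{(U_{kr}[h_\theta]-h_{\theta_k})^+}\le\frac{2\ep}\sigma(\theta-\theta_k)\le\frac{2\ep\theta}\sigma,
\]
again without the positive part if $\sigma=\Sigma$. Now $\ip{\tp,h_{\theta_k}}=\theta_k+o(\theta)$ and $\theta_k-\theta_{k+1}=O(\theta^2)$, both uniformly in $k$. Since $b_t(\theta)$ is monotone in $t$ and $\ep$ is arbitrary, both claims follow.
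\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $0\le f\le C\vp$ and $\theta\to0$. Then $h=1-e^{-\theta f}$ satisfies $h\le C\theta\vp$ and $\ip{\tp,h}=\theta\ip{\tp,f}+o(\theta)$. By Lemma \ref{forget} and the Lipschitz property of $b_t$, as $\theta\to0$ and $t\to\infty$,
\begin{equation}\label{lap}
\E_x\big[1-e^{-\theta\ip{f,X_t}}\big]=U_t[h](x)=\vp(x)\,b_t(\theta\ip{\tp,f})+o(\theta).
\end{equation}
Take $\theta=1/t$ and apply Proposition \ref{flow}, letting $\sigma\to\infty$ if $\Sigma=\infty$.
\end{proof}

\section{Step 2: The survival probability}\label{S6}

Throughout this section $0<\Sigma\le\infty$. Write $M_t=\ip{\vp,X_t}$, which is a non-negative martingale.

\begin{lemma}\label{ext}
We have $M_n\to0$ $\P_x$-almost surely. If $q_B(n,n)\to0$ whenever $\pi(B)>0$, then $p(t)\to0$.
\end{lemma}

\begin{proof}
Let $M_\infty=\lim M_n$. For $\lambda>0$ we have $(n/\lambda)(1-e^{-\lambda M_n/n})\to M_\infty$ almost surely. Fatou's lemma and Theorem \ref{T1} give $\E_x[M_\infty]\le\vp(x)/(1+\Sigma\lambda/2)$ for every $\lambda$, so $M_\infty=0$. Now choose $\ep>0$ such that $B=\{\vp\ge\ep\}$ has $\pi(B)>0$. Then
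\[
u_{2n}(x)\le q_B(n,n)+\P_x\Big(\sup_{k>n}M_k\ge\ep\Big)\to0.\qedhere
\]
\end{proof}

\begin{prop}\label{kolm}
Suppose that
\begin{equation}\label{W}
n\,q_B(Kn,n)\to0\qquad\text{for every integer $K\ge1$ and every $B$ with $\pi(B)>0$.}
\end{equation}
Then $tp(t)\to2/\Sigma$.
\end{prop}

\begin{proof}
By Lemma \ref{ext}, $p(t)\to0$. By Lemma \ref{flat}, the sets $B_t=\{u_t\le2p(t)\vp\}$ satisfy $\pi(B_t)\to1$. Fix a finite $\sigma\in(0,\Sigma]$, an integer $K\ge1$ and integers $m=m(t)\to\infty$. Lemma \ref{diag} and \eqref{W} give $q_{B_t}(Km,m)=o(1/m)$. Lemma \ref{forget} and Proposition \ref{flow} give
\[
U_{Km}[2p(t)\vp](x)/\vp(x)\le\frac2{\sigma Km}+o(p(t)).
\]
Hence, by Lemma \ref{key},
\begin{equation}\label{iter}
p\big(t+(K+1)m\big)\le\frac2{\sigma Km}+o(1/m)+o(p(t)).
\end{equation}

\emph{A coarse bound.} Take $K=1$ and $m(t)=\lceil8/(\sigma p(t))\rceil$. By \eqref{iter} there is $t_0$ such that $p(t+2m(t))\le p(t)/2$ for all $t\ge t_0$. Put $t_{k+1}=t_k+2m(t_k)$, $z_k=t_kp(t_k)$ and $C=16/\sigma+2p(0)$. Then
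\[
t_{k+1}p(t_k)\le z_k+C,\qquad z_{k+1}\le(z_k+C)/2.
\]
So $(z_k)$ is bounded, and $tp(t)\le z_k+C$ on $[t_k,t_{k+1}]$. Thus $p(t)=O(1/t)$.

\emph{The constant.} Now take $t=m=n$ in \eqref{iter}. This gives $p((K+2)n)\le2/(\sigma Kn)+o(1/n)$. By monotonicity, $\limsup tp(t)\le2(K+2)/(\sigma K)$. Let $K\to\infty$ and $\sigma\uparrow\Sigma$.

For the lower bound, $u_t(x)\ge\E_x[1-e^{-\lambda M_t/t}]$. So Theorem \ref{T1} gives $\liminf tp(t)\ge\lambda/(1+\Sigma\lambda/2)$, and we let $\lambda\to\infty$.
\end{proof}

\section{Step 3: Proofs of Theorems \ref{T4} and \ref{T2}}\label{S7}

Again $0<\Sigma\le\infty$. Either of (a) and (b) forces $p(t)\to0$, by Lemma \ref{ext}. Indeed, under (a) a positive limit of $p$ would make $p(n)M_n$ tend to $0$ in conditional probability, and under (b) we have $q_B(n,n)\to0$. By \eqref{lap}, for $f\ge0$ bounded by a multiple of $\vp$,
\begin{equation}\label{cond}
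\E_x\big[1-e^{-p(t)\ip{f,X_t}}\,\big|\,\zeta>t\big]=\frac{b_t(\ip{\tp,f}p(t))}{p(t)}+o(1).
\end{equation}
So, given that $p(t)\to0$, condition (a) is equivalent to
\begin{equation}\label{ell}
\frac{b_t(\lambda p(t))}{p(t)}\to\ell(\lambda)>0\quad\text{for all }\lambda>0,\qquad\text{with }\ell(0+)=0,\ \ell(\infty)=1.
\end{equation}
Put $h_t=u_t\wedge p(t)\vp\wedge\frac12$ and $e_t=u_t-h_t$.

\begin{lemma}\label{F}
Under either (a) or (b), as $s,t\to\infty$ in any manner,
\begin{align}
\nm{(p(t)\vp-u_t)^+}&=o(p(t)),\label{F1}\\
p(s+t)&=b_s(p(t))+o(p(t)),\label{F2}\\
U_s[e_t](x)&=o(p(t)).\label{F3}
\end{align}
\end{lemma}

\begin{proof}
In each case we first prove \eqref{F1} and the inequality ``$\le$'' in \eqref{F2}.

\emph{Assume (a).} Let $g=U_t[\lambda p(t)\vp]$. Then $g\le u_t$, and $\nm{g-\ell(\lambda)p(t)\vp}=o(p(t))$ by Lemma \ref{forget} and \eqref{ell}. Letting $\lambda\to\infty$ gives \eqref{F1}. Next, $g\le\lambda p(t)\vp$ and $\ip{\tp,g}\le(1+o(1))p(t)$. So by \eqref{ell} and Lemma \ref{forget},
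\[
(\ell(\lambda)+o(1))\,p(s+t)=b_{s+t}(\lambda p(s+t))\le b_{s+t}(\lambda p(t))=\ip{\tp,U_s[g]}\le b_s(p(t))+o(p(t)).
\]
Since $p(s+t)\le p(t)$, letting $\lambda\to\infty$ gives the required inequality.

\emph{Assume (b),} and let $-\rho\le0$ be the index of $p$. Fix $\ep\in(0,1/2]$. Let $m=\lceil\ep t\rceil$, and let $B_t=B_t(\ep)$ be as in Lemma \ref{flat}. By Lemma \ref{diag},
\[
\sup_jq_{B_t}(j,m)\le\P_x(H_{B_t}\ge m)=o(p(t)).
\]
Lemma \ref{key} with $j=0$ gives $p(t+m)\le c(t)+\ep p(t)+o(p(t))$. Hence $\liminf c(t)/p(t)\ge(1+\ep)^{-\rho}-\ep$ for every $\ep$. Together with Lemma \ref{flat}, this gives $c(t)\sim p(t)$ and then \eqref{F1}. Now take $j=\lceil s\rceil$ in Lemma \ref{key}, and use Lemma \ref{forget}. For large $s$ and $t$,
\[
p\big((1+2\ep)(s+t)\big)\le p(t+m+j)\le b_s(p(t))+\ep p(t)+o(p(t)).
\]
The left-hand side is $((1+2\ep)^{-\rho}+o(1))p(s+t)$. Letting $\ep\to0$ gives the required inequality.

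\emph{Conclusion in both cases.} By \eqref{F1}, $\ip{\tp,h_t}\sim p(t)$. Lemma \ref{forget} gives
\[
u_{s+t}(x)\ge U_s[h_t](x)=\vp(x)b_s(p(t))+o(p(t)).
\]
This completes \eqref{F2}, and it shows that $u_{s+t}(x)-U_s[h_t](x)=o(p(t))$.

We have $1-u_t\le(1-h_t)(1-e_t)$ and $1-h_t\ge\exp(-2h_t)$. Taking products over the particles at time $s$,
\[
\prod(1-h_t)-\prod(1-u_t)\ge\exp(-2\ip{h_t,X_s})\Big(1-\prod(1-e_t)\Big).
\]
Take expectations, and split according to whether $\ip{h_t,X_s}\le L$. Since $\E_x[\ip{h_t,X_s}]\le p(t)\vp(x)$,
\[
U_s[e_t](x)\le\exp(2L)\big(u_{s+t}(x)-U_s[h_t](x)\big)+p(t)\vp(x)/L.
\]
As $L$ is arbitrary, \eqref{F3} follows.
\end{proof}

\begin{lemma}\label{cover}
Suppose that $p$ is regularly varying with index $-\rho<0$, and that $q_B(2km,2m)=o(p(m))$ as $m\to\infty$ for each integer $k\ge1$. Then $\P_x(H_B>n)=o(p(n))$.
\end{lemma}

\begin{proof}
Let $m=\lfloor n/4\rfloor$. Any $4m+1$ consecutive non-negative integers contain a block $\{2km+1,\dots,2(k+1)m\}$ with $k\ge1$. Hence, for every integer $L\ge1$,
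\[
\P_x(H_B>n)\le u_{Lm}(x)+\sum_{k=1}^Lq_B(2km,2m)=\big(\vp(x)L^{-\rho}+o(1)\big)p(m).
\]
Since $p(m)=O(p(n))$ and $L$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Assume (a) or (b). We show that both hold, together with \eqref{Zol}.

\emph{Regular variation.} Under (a), \eqref{F2} and \eqref{ell} give $p(2t)/p(t)\to\ell(1)>0$. Writing $3t=t+2t$, they then give $p(3t)/p(t)\to\ell(\ell(1))>0$. So $p(\mu t)/p(t)$ has a positive limit for every $\mu$ in the multiplicative group generated by $2$ and $3$, which is dense in $(0,\infty)$. The limit is a monotone homomorphism, hence of the form $\mu^{-\rho}$. By monotonicity of $p$, the convergence extends to all $\mu>0$. Thus in both cases $p$ is regularly varying, with index $-\rho$ say.

By \eqref{F2} and Proposition \ref{flow}, for a finite $\sigma\in(0,\Sigma]$,
\[
2^{-\rho}+o(1)=\frac{p(2t)}{p(t)}\le\frac1{1+\sigma tp(t)/2}+o(1).
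\]
So $tp(t)$ is bounded and $\rho\ge1$. Put $\alpha=1/\rho$.

\emph{The limit law.} Since $\lambda p(t)\sim p(\lambda^{-\alpha}t)$, \eqref{F2} gives
\[
b_t(\lambda p(t))=p\big((1+\lambda^{-\alpha})t\big)+o(p(t)).
\]
So \eqref{ell} holds with $\ell(\lambda)=(1+\lambda^{-\alpha})^{-1/\alpha}$. This proves (a). By \eqref{cond}, it also proves \eqref{Zol} when $f$ is bounded by a multiple of $\vp$.

For a general $f$, let $g=(f-K\vp)^+$ and $k_t=U_{t/2}[p(t)g]$. Then $\ip{\tp,k_t}\le p(t)\ip{\tp,g}$. Also $k_t\le u_{t/2}\le p(t/2)\vp+e_{t/2}$, so that $k_t\le(k_t\wedge p(t/2)\vp)+e_{t/2}$. Hence
\[
\E_x\big[1-e^{-p(t)\ip{g,X_t}}\big]\le U_{t/2}[k_t](x)\le\vp(x)p(t)\ip{\tp,g}+p(t/2)d_{t/2}(x)+U_{t/2}[e_{t/2}](x).
\]
The last two terms are $o(p(t))$, by Lemma \ref{harris}, \eqref{F3} and regular variation. So replacing $f$ by $f\wedge K\vp$ changes the conditional expectation in \eqref{Zol} by at most $\ip{\tp,g}+o(1)$. Letting $K\to\infty$ proves \eqref{Zol}.

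\emph{The condition on $H_B$.} Let $\pi(B)>0$. The operator $U^B$ is monotone and subadditive, and it is dominated by both $\psi^B$ and $U_1$. Since $v_m^B\le u_m\le p(m)\vp+e_m$,
\[
v_{2m}^B=(U^B)^m[v^B_m]\le p(m)(\psi^B)^m[\vp]+U_m[e_m].
\]
Apply $U_j$, and use $(\psi^B)^m[\vp]\le\vp$. By Lemma \ref{harris} and \eqref{F3}, as $j,m\to\infty$,
\[
q_B(j,2m)\le p(m)\big(\vp(x)\kappa_m(B)+d_j(x)\big)+U_{j+m}[e_m](x)=o(p(m)).
\]
Lemma \ref{cover} now gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $0<\Sigma<\infty$. By Theorem \ref{T1}, for every $\lambda>0$,
\[
tp(t)\,\E_x\big[1-e^{-\lambda M_t/t}\,\big|\,\zeta>t\big]\to\frac2\Sigma\cdot\frac{\Sigma\lambda/2}{1+\Sigma\lambda/2}.
\]
So (i) and (ii) are equivalent. Condition (iii) implies \eqref{W}, and hence (i) by Proposition \ref{kolm}. Conversely, (i) and (ii) together give (a), with $p(t)\sim2/(\Sigma t)$. Theorem \ref{T4}, with $\alpha=1$, then gives (iii) and \eqref{Yag}.

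If $\Sigma=\infty$, Proposition \ref{kolm} still shows that (iii) implies (i). The converse holds because $\P_x(H_B>n)\le u_n(x)$.
\end{proof}

\section{Rates of convergence and the uniform case}\label{S8}

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{C}}

Suppose that $\tp$ is finite and $\pi(B)>0$. The sequence $\beta_m=\ip{\tp,v_m^B}$ is finite and non-increasing. By the definition of $\Gamma$,
\[
v^B_{3m}\le(\psi^B)^m\big[\psi_m[v_m^B]\big]\le(\psi^B)^m[\beta_m\vp+\Gamma_m].
\]
Integrating this, and separately using $U_j\le\psi_j$, we obtain
\begin{equation}\label{beta}
\beta_{3m}\le\kappa_m(B)\beta_m+\nm{\Gamma_m},\qquad q_B(j,m)\le\vp(x)\beta_m+\Gamma_j(x).
\end{equation}
Suppose that $\nm{\Gamma_m}=o(m^{-\rho})$ for some $\rho>0$. Since $\kappa_m(B)\to0$, the numbers $z_k=3^{k\rho}\beta_{3^k}$ satisfy $z_{k+1}\le o(1)z_k+o(1)$. So $z_k\to0$, and by monotonicity $\beta_m=o(m^{-\rho})$. With $\rho=1$, we see that \eqref{rate} implies \eqref{W}. Proposition \ref{kolm} and Theorem \ref{T2} then give the first part of Theorem \ref{T3}.

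Now assume (U). For $0\le f\le1$, the function $g=\psi_s[f]-\ip{\tp,f}\vp$ satisfies $|g|\le\Delta_s\vp$ and $\ip{\tp,g}=0$. So $\Delta_t$ is non-increasing, and treating $g^+$ and $g^-$ separately gives $\Delta_{t+s}\le2\lVert\vp\rVert_\infty\Delta_t\Delta_s$. Hence $\Delta_t$ decays exponentially. By \eqref{beta}, at every starting point,
\begin{equation}\label{fast}
\sup_{j\ge m}q_B(j,m)=o(m^{-\rho})\qquad\text{for every }\rho>0.
\end{equation}
Proposition \ref{kolm} and Theorem \ref{T2} give Corollary \ref{C}.

\medskip
\emph{The rate $O(1/t)$ is not enough.} Let $E=\{1,2,\dots\}$ and $\pi(k)=2^{-k}$. Each particle carries independent Poisson clocks, where clock $j\ge1$ has rate $2^{-j-1}$. When clock $j$ rings, a particle in $\{1,\dots,j\}$ is resampled from $\pi(\cdot\mid\{1,\dots,j\})$, and any other particle stays where it is. This motion preserves $\pi$. Call its transition function $P_t$. Branching occurs only in state $1$, at rate $1$, and produces $0$ or $2$ children in state $1$ with equal probabilities. Then $\psi_t=P_t$, $\vp\equiv1$, $\tp=\pi$ and $\Sigma=1/2$.

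For the motion alone, let $J_t$ be the largest index of a clock that has rung by time $t$, with $J_t=0$ if none has. Then $\P(J_t<k)=\exp(-t2^{-k})$. Given the clocks, on $\{J_t\ge k\}$ the motion started at $k$ has law $\pi(\cdot\mid\{1,\dots,J_t\})$ at time $t$. Therefore
\[
\Gamma_t(k)\le\exp(-t2^{-k})+\sum_{l\ge1}2^{-l}\exp(-t2^{-l}).
\]
The sum is $O(1/t)$. So (A) holds, and $\Gamma_t(k)+\ip{\tp,\Gamma_t}=O(1/t)$ for every $k$.

Take $x=1$, $B=\{1\}$ and $n=2^l$ with $l\ge2$, and let $Z=X_n(\{l\})$. Then
\[
\E_1[Z]\ge\P(J_n=l)\,\pi(l)=(e^{-1/2}-e^{-1})/n.
\]
Invariance of $\pi$ gives $P_s(1,l)\le\pi(l)/\pi(1)=2/n$ for all $s$. So \eqref{m2} gives $\E_1[Z^2]\le2/n+n(2/n)^2=6/n$. By the Cauchy--Schwarz inequality, $\P_1(Z>0)\ge c/n$ for a constant $c>0$. A particle in state $l$ stays there for a further time $n$ with probability at least $e^{-1}$. Hence $n\P_1(H_B>n)\ge c/e$ along powers of $2$. So (iii) fails, and by Theorem \ref{T2} so do (i) and (ii). \qed

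\subsection{Proof of Theorem \ref{T5}}

By \eqref{fast} and Proposition \ref{kolm}, $p(t)=O(1/t)$ at every starting point. If $p$ is regularly varying, its index is therefore negative, and \eqref{fast} and Lemma \ref{cover} give (b). The first assertion now follows from Theorem \ref{T4}.

Assume \eqref{UI}. We use the evolution equation
\begin{equation}\label{evol}
U_t[h]=\psi_t[h]-\int_0^t\psi_s\big[\mathcal A[U_{t-s}[h]]\big]\dd s,\qquad0\le h\le1.
\end{equation}
This is \cite[Proposition 7.1]{HHKW}, whose proof uses only (G1). Since $\mathcal A$ is monotone, it gives $R_r(\theta)\le r\omega(\theta)\theta\vp$ for small $\theta$.

Let $a(t)=\ip{\tp,u_t}$, and let $\overline u(t)$ and $\underline u(t)$ be the supremum and infimum of $u_t/\vp$. Dominated convergence gives $a(t)\to0$. As $\overline u(t+r)\le a(t)+\Delta_r$, also $\overline u(t)\to0$. Moreover $\underline u(t)>0$, since $u_t\ge U_t[\theta\vp]\ge(1-t\omega(\theta))\theta\vp$ for small $\theta$.

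Fix $r$ with $2\lVert\vp\rVert_\infty\Delta_r\le1/2$. Apply the definition of $\Delta_r$ to $u_t-\underline u(t)\vp$, and use \eqref{lin}. For large $t$,
\begin{align*}
\overline u(t+r)-\underline u(t+r)&\le\tfrac12\big(\overline u(t)-\underline u(t)\big)+r\omega(\overline u(t))\,\overline u(t),\\
\underline u(t+r)&\ge\big(1-r\omega(\underline u(t))\big)\,\underline u(t).
\end{align*}
So $z=\overline u/\underline u-1$, which is locally bounded for large $t$, satisfies $z(t+r)\le(\frac12+o(1))z(t)+o(1)$. Hence $z(t)\to0$. Thus $u_t/(a(t)\vp)\to1$ uniformly on $E$, and in particular $a\sim p$.

For $y_i\ge0$, the function $\theta\mapsto\prod_i(1-\theta y_i)-1+\theta\sum_iy_i$ vanishes to second order at $0$. Its second derivative is non-negative and non-increasing as long as all $\theta y_i\le1$. So $\Psi$ is non-decreasing and $\Psi(\theta)/\theta^2$ is non-increasing. Also $\Psi>0$, because $\Sigma>0$. It follows that $\ip{\tp,\mathcal A[u_t]}\sim\Psi(a(t))$. By \eqref{evol}, $a(t)=a(0)-\int_0^t\ip{\tp,\mathcal A[u_s]}\dd s$. Therefore, for a small fixed $\theta_0$,
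\[
T(a(t))\sim t,\qquad\text{where}\quad T(\theta)=\int_\theta^{\theta_0}\frac{\mathrm dy}{\Psi(y)}.
\]
By asymptotic inversion, $a$ is regularly varying with index $-1/\alpha$ if and only if $T$ is regularly varying at $0$ with index $-\alpha$. By Karamata's theorem and the monotone density theorem, this holds if and only if $\Psi$ is regularly varying with index $1+\alpha$, and then $T(\theta)\sim\theta/(\alpha\Psi(\theta))$. (See \cite[Theorems 1.5.11, 1.5.12 and 1.7.2]{BGT}.) Together with the first assertion and Theorem \ref{T4}, this completes the proof. \qed

\section{Neutron transport}\label{S9}

In the neutron branching process of \cite[Section 9]{HHKW}, the state space is $E=D\times V$. Here $D\subset\mathbb R^3$ is a smooth, bounded, convex domain and $V$ is an annulus of velocities. Neutrons travel in straight lines and are killed on leaving $D$. They scatter at rate $\sigma_{\mathtt s}$ with kernel $\pi_{\mathtt s}$, and they undergo fission at rate $\gamma=\sigma_{\mathtt f}$ with mean yield $\pi_{\mathtt f}$. Assume the following.
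\begin{itemize}
\item[\bf(H1)] $\sigma_{\mathtt s}$, $\sigma_{\mathtt f}$, $\pi_{\mathtt s}$ and $\pi_{\mathtt f}$ are bounded.
\item[\bf(H2)] $\sigma_{\mathtt s}\pi_{\mathtt s}+\sigma_{\mathtt f}\pi_{\mathtt f}$ is bounded away from $0$.
\end{itemize}
Then (G1) holds. By the Perron--Frobenius theorem of \cite{HKV}, quoted as Theorem 9.1 in \cite{HHKW}, the mean semigroup has a leading eigenvalue $\lambda_*$, a bounded positive eigenfunction $\vp$ and a finite eigenmeasure $\tp$. When $\lambda_*=0$, that theorem gives $\Delta_t=O(e^{-\ep t})$ as $t\to\infty$, so (U) holds. Corollary \ref{C} and Theorem \ref{T1} yield the following.

\begin{cor}
Assume (H1), (H2) and $\lambda_*=0$. Then $t\,\P_x(\zeta>t)$ has a finite positive limit if and only if $0<\Sigma<\infty$. In that case the limit is $2\vp(x)/\Sigma$, and \eqref{Yag} holds for all $x\in D\times V$ and all bounded $f\ge0$.
\end{cor}

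This removes hypotheses (H3), (H4) and (H5) of \cite{HHKW}. The last of these fails whenever $\sigma_{\mathtt f}$ vanishes on $D'\times V$ for some non-empty open $D'\subset D$, as one sees by testing it on the indicator of $D'\times V$. Reactors that contain non-fissile regions are therefore now covered.

\begin{thebibliography}{99}
\small
\bibitem{AH} S. Asmussen and H. Hering. \emph{Branching Processes}. Birkh\"auser, 1983.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{CKM} N. Cardona-Tob\'on, A. E. Kyprianou and P. Mart\'in-Ch\'avez. Critical non-local spatial branching processes with infinite variance conditioned on survival. arXiv:2507.17858.
\bibitem{FR} F. Foutel-Rodier. A moment approach for the convergence of spatial branching processes to the continuum random tree. Preprint.
\bibitem{Gold} M. I. Goldstein. Critical age-dependent branching processes: single and multitype. \emph{Z. Wahrsch. Verw. Gebiete} 17 (1971), 74--88.
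\bibitem{HHKW} S. C. Harris, E. Horton, A. E. Kyprianou and M. Wang. Yaglom limit for critical nonlocal branching Markov processes. \emph{Ann. Probab.} 50 (2022), 2373--2408. Numbering follows arXiv:2103.02237, \emph{Yaglom limit for critical neutron transport}.
\bibitem{Hering} H. Hering. Minimal moment conditions in the limit theory for general Markov branching processes. \emph{Ann. Inst. H. Poincar\'e B} 13 (1977), 299--319.
\bibitem{HH} H. Hering and F. M. Hoppe. Critical branching diffusions: proper normalization and conditioned limit. \emph{Ann. Inst. H. Poincar\'e B} 17 (1981), 251--274.
\bibitem{HKMPR} E. Horton, A. E. Kyprianou, P. Mart\'in-Ch\'avez, E. Powell and V. Rivero. Stability of (sub)critical non-local spatial branching processes with and without immigration. arXiv:2407.05472.
\bibitem{HKV} E. Horton, A. E. Kyprianou and D. Villemonais. Stochastic methods for the neutron transport equation I: linear semigroup asymptotics. \emph{Ann. Appl. Probab.} 30 (2020), 2573--2612.
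\bibitem{HP} E. Horton and E. Powell. Convergence to the Brownian CRT for critical branching Markov processes. arXiv:2601.05906.
\bibitem{KNS} H. Kesten, P. Ney and F. Spitzer. The Galton--Watson process with mean one and finite variance. \emph{Theory Probab. Appl.} 11 (1966), 513--540.
\bibitem{MT} S. P. Meyn and R. L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.
\bibitem{dR} L. de Raph\'elis. Scaling limit of multitype Galton--Watson trees with infinitely many types. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 53 (2017), 200--225.
\bibitem{Sag} S. Sagitov. Critical branching as a pure death process coming down from infinity. \emph{J. Appl. Probab.} 60 (2023), 607--628.
\bibitem{Slack1} R. S. Slack. A branching process with mean one and possibly infinite variance. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 139--145.
\bibitem{Slack2} R. S. Slack. Further notes on branching processes with mean 1. \emph{Z. Wahrsch. Verw. Gebiete} 25 (1972), 31--38.
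\bibitem{TVD} V. A. Topchii, V. A. Vatutin and E. E. Dyakonova. Critical Galton--Watson branching processes with countably infinitely many types and infinite second moments. arXiv:2002.12627.
\bibitem{Vat77} V. A. Vatutin. Limit theorems for critical Markov branching processes with several types of particles and infinite second moments. \emph{Math. USSR-Sb.} 32 (1977), 215--225.
\bibitem{Vat79} V. A. Vatutin. A new limit theorem for the critical Bellman--Harris branching process. \emph{Math. USSR-Sb.} 37 (1980), 411--423.
\bibitem{Zol} V. M. Zolotarev. More exact statements of several theorems in the theory of branching processes. \emph{Theory Probab. Appl.} 2 (1957), 245--253.
\end{thebibliography}

\end{document}
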